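\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\AGL}{{\operatorname{AGL}}}
\newcommand{\GaL}{{\Gamma\mathrm{L}}}
\newcommand{\tw}[1]{{}^#1\!}
\let\al=\alpha
\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}

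\begin{document}

\title{The Gluck--Wolf theorem for sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that all irreducible characters of a finite group $G$ over a given
irreducible character of a normal subgroup $N$ have relative degree prime to a
set of primes $\pi$. We show that $G/N$ has abelian Hall $\pi$-subgroups, unless
$\pi$ contains $5$ and $7$ and $\fA_7$ is involved in $G/N$. This exception
does occur. The case of a single prime is a theorem of Navarro and Tiep.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the Gluck--Wolf theorem on relative character degrees
from one prime to a set of primes, for arbitrary finite groups:

\begin{thmA}
 Let $N$ be a normal subgroup of a finite group $G$, $\theta\in\Irr(N)$, and
 $\pi$ a set of primes such that $\chi(1)/\theta(1)$ is a $\pi'$-number for all
 $\chi\in\Irr(G|\theta)$. Then $G/N$ has an abelian Hall $\pi$-subgroup, unless
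 $5,7\in\pi$ and some subgroup of $\pi'$-index in $G/N$ has a composition factor
 $\fA_7$.
\end{thmA}

In particular, $G/N$ always has abelian Hall subgroups for $\pi\setminus\{5\}$
and for $\pi\setminus\{7\}$.

For $\pi=\{p\}$ this was proved by Gluck and Wolf \cite{GW} when $G/N$ is
$p$-solvable, and by Navarro and Tiep \cite{NT} in general. It was the main
obstacle to the reduction \cite{NS} of Brauer's height zero conjecture, which is
now a theorem \cite{KM13,MNST}. For sets of primes the statement is known when
$G/N$ is solvable \cite[Thm.~12.9]{MW}, and $\pi$-separable groups were treated
by Manz and Staszewski \cite{MS} in their work on $\pi$-blocks. Without an
exception it is false in general. The characters of $6.\fA_7$ over a faithful
central character have degrees $6,6,24,24,36$, while $\fA_7$ has no subgroup of
order~$35$. (With this group Bessenrodt disproved a conjecture of Navarro and
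Willems, see \cite{BNOT}.) We show that there is no other obstruction. The
height zero theorem for two primes \cite{MN,LWWZ} does not apply here, as
$\Irr(G|\theta)$ need not meet a principal block. A different extension of
\cite{NT}, to relative degrees not divisible by~$4$, is given in \cite{Sch}.

Simple groups are treated in Section~\ref{sec:simple}, using the classification
and, for finitely many covering groups, the published character tables. The main
case, in which $G/N$ has a normal Sylow $p$-subgroup for some $p\in\pi$, occupies
Section~\ref{sec:normal}. The Main Theorem is then deduced in
Section~\ref{sec:proof}.

\section{Projective degrees of simple groups}   \label{sec:simple}

\subsection{Notation and known results}
Let $G$ be a finite group and $\al\in H^2(G,\mathbb{C}^\times)$. We realise
$\al$ by a central extension $\hat G$ of $G$ by a cyclic group $Z_0$ of the same
order as $\al$, and a faithful $\la\in\Irr(Z_0)$. For $U\le G$ we write $\hat U$
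for the preimage of $U$ and set $\Irr(U,\al):=\Irr(\hat U|\la)$. We call $(G,\al)$
\emph{$\pi$-free} if all degrees in $\Irr(G,\al)$ are $\pi'$-numbers. The order
of $\al$ divides these degrees, so $Z_0$ is then a $\pi'$-group. The following
is immediate from Clifford theory and the theory of character triples
\cite[Ch.~6 and~11]{Is}.

\begin{lem}   \label{lem:cliff}
 Let $(G,\al)$ be $\pi$-free, $M\unlhd G$ and $\tau\in\Irr(M,\al)$. Then
 $(M,\al)$ is $\pi$-free, $|G:G_\tau|$ is a $\pi'$-number, and
 $(G_\tau/M,\beta)$ is $\pi$-free for some $\beta$.
\end{lem}

In this language the earlier results that we use read as follows.

\begin{thm}   \label{thm:known}
 Let $(G,\al)$ be $\pi$-free.
 \begin{enumerate}[\rm(a)]
  \item The Sylow $p$-subgroups of $G$ are abelian for all $p\in\pi$ \cite{NT}.
  \item If $2\in\pi$, then $G$ is solvable \cite{Hi,Mo}.
  \item If $G$ is solvable, it has an abelian Hall $\pi$-subgroup
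   \cite[Thm.~12.9]{MW}.
 \end{enumerate}
\end{thm}

\subsection{Alternating groups and groups of Lie type}

\begin{lem}   \label{lem:alt}
 Let $n\ge8$ and let $p\le n$ be an odd prime, with $n=8$ if $p=3$. Then
 $2.\fA_n$ has a faithful irreducible character of degree divisible by $p$,
 unless $(n,p)=(8,5)$.
\end{lem}

\begin{proof}
By Schur's formula (see \cite{HH}), a partition $\mu$ of $n$ into distinct parts
labels such a character whose degree is, up to a power of $2$,
$$g_\mu=\frac{n!}{\prod_i\mu_i!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}.$$
If $p|n$, take $\mu=(n-3,2,1)$, with $g_\mu=n(n-4)(n-5)/6$. Let $p\nmid n$. For
odd $n$ take $((n+p)/2,(n-p)/2)$. For even $n$ take $(n/2+p,n/2-p)$ if $n>2p$,
take $(p-1,n-p+1)$ if $n<2p-2$, and take $(p-1,p-3,2)$ if $n=2p-2$ and $p\ge7$.
In each case $p$ divides $g_\mu$.
\end{proof}

For groups of Lie type we prescribe the central character through a coset in the
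dual group, as in \cite[\S2.1]{KM17}, and use primitive prime divisors as in
\cite[\S4]{NT}.

\begin{lem}   \label{lem:lie}
 Let $\bG$ be simple of simply connected type, defined over $\FF_s$ with
 Frobenius map $F$, such that $G=\bG^F$ is quasi-simple. Let $p\nmid s$ be an
 odd prime divisor of $|G|$ and $1\ne\la\in\Irr(Z(G))$. Then $\Irr(G|\la)$
 contains a character of degree divisible by $p$.
\end{lem}

\begin{proof}
Assume not. Let $G^*$ be the dual group. By \cite{Lu} there is a non-trivial
coset $\cC$ of $[G^*,G^*]$ such that $\cE(G,t)\subseteq\Irr(G|\la)$ for all
semisimple $t\in\cC$. By the Jordan decomposition of characters, the degrees in
$\cE(G,t)$ are divisible by $|G^*:C_{G^*}(t)|_p$. So every such $t$ centralises a
Sylow $p$-subgroup of $G^*$. Moreover, every maximal torus $T$ of $G^*$ meets
$\cC$ (see \cite[Ex.~30.13]{MT}). If $u\in T$ has prime order $\ell\nmid|Z(G)|$,
then $T\cap\cC$ contains an element with $\ell$-part $u$. Hence $|G^*|_p$ divides
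$|C_{G^*}(u)|$.

Let $\eps=-1$ in types $\tw2A$ and $\tw2E_6$, and $\eps=1$ otherwise. As
$Z(G)\ne1$, the type of $G$ is one of those below or one of $A_1$, $A_2^\eps$,
$B_2$, and $s$ is odd in types $B,C,D,E_7$. For $i=1,2$ Zsigmondy's theorem gives
a prime $\ell_i\nmid|Z(G)|$ modulo which $\eps s$ has order $k_i$. An element of
order $\ell_i$ in $G^*$ has centraliser of order $c_i$, where:
{\small
$$\begin{array}{l|cc|cc}
 &k_1&c_1&k_2&c_2\\ \hline
 A_{n-1}^\eps,\ n\ge4&n&(s^n-\eps^n)/(s-\eps)&n-1&s^{n-1}-\eps^{n-1}\\
 B_n,C_n,\ n\ge3&2n&s^n+1&2n-2&s(s^2-1)(s^{n-1}+1)\\
 D_n,\ n\text{ even}&2n-2&(s^{n-1}+1)(s+1)&n-1&(s^{n-1}-1)(s-1)\\
 D_n,\ n\text{ odd}&2n-2&(s^{n-1}+1)(s+1)&n&s^n-1\\
 \tw2D_n&2n&s^n+1&2n-2&(s^{n-1}+1)(s-1)\\
 E_6^\eps&9&\Phi_9(\eps s)&12&\Phi_3(\eps s)\Phi_{12}(s)\\
 E_7&7&s^7-1&14&s^7+1
\end{array}$$}
So $|G^*|_p$ divides $c_1$ and $c_2$. An odd prime $p\nmid s$ divides both only if
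$p|\gcd(n,s-\eps)$ in type $A$, or $p|(s+1)$ in types $B$ and $C$, or $p=3$ in
type $E_6$. In these cases $|G^*|_p>\gcd(c_1,c_2)_p$, a contradiction.

In types $A_2^\eps$ and $B_2$ the prime $\ell_1$ still exists, so $|G^*|_p$
divides $c_1=s^2+\eps s+1$, respectively $s^2+1$. Then the centraliser of an
element of order $p$ has order $c_1$. But $G^*$ has a cyclic maximal torus of
order $s^2-1$, one of whose generators lies in $\cC$, and $s^2-1$ does not divide
$c_1$. Finally, $\SL_2(s)$ has faithful irreducible characters of degrees $s-1$
and $s+1$.
\end{proof}

\subsection{Simple groups with a free prime}

\begin{thm}   \label{thm:simple}
 Let $S$ be non-abelian simple, $p$ an odd prime divisor of $|S|$, and $(S,\al)$
 $p$-free. Then either $S\cong\PSL_2(p^f)$ and $\al$ has order $2$, or we are in
 one of the following cases:
 $$\begin{array}{c|c|c|l}
  S&o(\al)&p&\text{degrees in }\Irr(S,\al)\\ \hline
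  \fA_6&6&5&6,6,12,12\\
  \fA_7&6&5,7&6,6,24,24,36\\
  \fA_8&2&5&8,24,24,48,56,56,56,56,64\\
  \PSL_3(4)&4&3&8,8,56,64,80,80\\
  \PSL_3(4)&12&7&24,24,48,48,120\\
  M_{22}&12&11&120,120,144,144,336,336,384
 \end{array}$$
 In particular, $(S,\al)$ is free for a second odd prime divisor of $|S|$ only if
 $S=\fA_7$ and the primes are $5$ and $7$. At least three distinct degrees occur
 in $\Irr(S,\al)$ unless $(S,p)=(\fA_6,5)$, when two occur.
\end{thm}

\begin{proof}
By the It\^o--Michler theorem $\al\ne1$, so we may take $\hat S$ quasi-simple.
The Sylow $p$-subgroups of $S$ are abelian by Theorem~\ref{thm:known}(a). For
$\hat S=2.\fA_n$ with $n\ge8$ apply Lemma~\ref{lem:alt}. If $\hat S$ is a quotient
of a simply connected group of Lie type, then $p$ is the defining characteristic
by Lemma~\ref{lem:lie}, and so the type is $A_1$. There remain the proper covering
groups of $\fA_6$, $\fA_7$ and the sporadic groups, and the exceptional covering
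groups in Lie type. For these finitely many groups the claim is read off from the
character tables \cite{Atl,CTbl}. For the last two assertions note that the
faithful irreducible characters of $\SL_2(s)$ have degrees $s-1$, $s+1$ and one
of $(s\pm1)/2$.
\end{proof}

We also need a well-known property of coprime automorphisms.

\begin{lem}   \label{lem:coprime}
 Let $T$ be non-abelian simple and $x$ an automorphism of $T$ of prime order
 $q\nmid|T|$. Then some prime $\ell\equiv1\pmod q$ divides $|T|$, but neither
 $|C_T(x)|$ nor the order of the Schur multiplier of $T$.
\end{lem}

\begin{proof}
Here $T$ is of Lie type over a field with $s=r^{fq}$ elements, $r$ prime, and $x$
is conjugate to a field automorphism (see \cite[Thm.~2.5.12]{GLS}). Let $e\ge2$ be
maximal such that $\Phi_e(s)$ occurs in the order formula for $T$. As $q$ is odd
and $(T,q)\ne(\PSL_2(8),3)$, there is a primitive prime divisor $\ell$ of
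$r^{efq}-1$. Then $\ell\ge7$, and $\ell$ does not divide the order of the
corresponding group over $\FF_{r^f}$. Nor does it divide $s^2-1$, unless $T$ is of
type $A_1$. The claim follows.
\end{proof}

\section{Groups with a normal Sylow subgroup}   \label{sec:normal}

This section is devoted to the following result, which has no exceptions.

\begin{thm}   \label{thm:normal}
 Let $p\ne q$ be odd primes and let $(G,\al)$ be $\{p,q\}$-free. If $G$ has a
 normal Sylow $p$-subgroup $P$, then every $q$-element of $G$ centralises $P$.
\end{thm}

Throughout the section $G$ is a counterexample of minimal order, $H$ is a
complement to $P$, and $Q$ is a Sylow $q$-subgroup of $H$. Both $P$ and $Q$ are
abelian by Theorem~\ref{thm:known}(a). We set $V:=\Irr(P)$.

\subsection{A linear group}

\begin{lem}   \label{lem:setup}
 \begin{enumerate}[\rm(a)]
  \item $H$ is not solvable, and $V$ is a faithful irreducible $\FF_pH$-module.
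  \item Every proper normal subgroup of $H$ is a $q'$-group, and $Q$ is cyclic.
  \item For all $v\in V$, $|H:H_v|$ is prime to $q$ and $(H_v,\al)$ is $q$-free.
 \end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:known}(c), $H$ is not solvable. If $1\ne M\unlhd G$, then
Lemma~\ref{lem:cliff} and minimality give $[P,Q]\le M$. As $C_H(P)$ is normal in
$G$ and meets $P$ trivially, $C_H(P)=1$. Applying minimality to $PM$, for $M$ a
proper normal subgroup of $H$, now shows that $M$ is a $q'$-group. So $H$ is
generated by the conjugates of $Q$, and $[P,H]$ lies in every non-trivial normal
subgroup of $G$. Since $P=C_P(H)\times[P,H]$, it follows that $P$ is a minimal
normal subgroup. This gives~(a). As $Z_0$ is a $p'$-group, $\hat G=P\rtimes\hat H$.
The degrees in $\Irr(G,\al)$ are therefore the numbers $|H:H_v|\,\psi(1)$ with
$\psi\in\Irr(H_v,\al)$, whence~(c).

Let $R\le Q$ have order $q$ and $C=C_G(R)<G$. Identify $R$ and $Q$ with their lifts
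to $\hat G$, so that $\hat C=C_{\hat G}(R)$. All $q$-blocks of $\hat G$ over $\la$
have maximal defect. If $b$ is a $q$-block of $\hat C$ over $\la$, then the Brauer
pair $(R,b)$ is thus contained in a pair $(Q_1,e)$ with $Q_1$ a Sylow subgroup. As
$Q_1$ is abelian, it is a defect group of $b$. By \cite[Thm.~1.1]{KM13}, all
characters in a block with abelian defect groups have height zero. So $(C,\al)$ is
$q$-free, and it is $p$-free by It\^o's theorem. By minimality, $Q$ centralises
$C_P(R)$. As $R$ was arbitrary, the abelian group $Q$ acts semiregularly on
$[P,Q]\ne1$. Hence it is cyclic.
\end{proof}

Let $K=O_{q'}(H)$, the unique maximal normal subgroup of $H$. Either $H$ is
perfect, or $K=[H,H]$ has index $q$. Fix $x\in Q$ of order $q$. It acts
non-trivially whenever $H$ does. For a group $X$ let $\nu(X)$ be the number of its
subgroups of order $q$. Every vector is fixed by a conjugate of $x$, so
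\begin{equation}   \label{eq:cover}
 |V:C_V(x)|\le\nu(H).
\end{equation}

\subsection{Imprimitive modules}
We use two results on permutation groups, \cite[Thm.~2]{GLPST} and
\cite[Thm.~2.1]{MNST}.

\begin{thm}   \label{thm:perm}
 Let $q$ be an odd prime and $1\ne X=O^{q'}(X)\le\fS_n$.
 \begin{enumerate}[\rm(a)]
  \item If $X$ is primitive and all its orbits on subsets have length prime to
   $q$, then $X=\fA_n$ with $q|(n+1)$, or $(n,q)=(8,3)$ and $X$ is $\AGL_3(2)$ or
   $\mathrm{A}\GaL_1(8)$.
  \item There is an ordered partition of $\{1,\ldots,n\}$ into at most three parts
   whose $X$-orbit has length divisible by $q$. Two parts suffice if $q\ge5$ and
   $X$ has no quotient $\fA_m$ with $m\ge q$.
 \end{enumerate}
\end{thm}

\begin{lem}   \label{lem:wreath}
 Let $Y$ be solvable, $X\le\fS_n$, and let $J\le Y\wr X$ project onto $X$, with
 $J\cap Y^n$ a $q'$-group. Assume one of the following:
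 \begin{enumerate}[\rm(a)]
  \item $q\ge5$, $n=2q-1$, $X=\fA_n$, and $Y$ is a $q'$-group;
  \item $q=3$, $n=5$, $X=\fA_5$, and all $5$-chief factors of $Y$ are cyclic;
  \item $q=3$, $n=8$, $X=\AGL_3(2)$, and $Y$ is supersolvable.
 \end{enumerate}
 Then $(J,\beta)$ is not $q$-free for any $\beta$.
\end{lem}

\begin{proof}
Take a counterexample with $|Y|$ minimal. In (a) and (b) we have $Y\ne1$ by
Theorem~\ref{thm:simple}. In~(c) let $B$ be the preimage in $J$ of the translation
subgroup, and suppose that $Y$ is a $2$-group. The squares of the degrees in
$\Irr(B,\beta)$ add up to the $2$-power $|B|$, so a Sylow $7$-subgroup of $J$ fixes
some $\tau\in\Irr(B,\beta)$. By Lemma~\ref{lem:cliff}, $J_\tau/B$ is $7{:}3$ or
$\PSL_3(2)$ and carries a $3$-free class. The first group has trivial multiplier
and a character of degree~$3$. The second is excluded by
Theorem~\ref{thm:simple}. So $Y$ is not a $2$-group in~(c).

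Let $N$ be a minimal normal subgroup of $Y$. It is an $r$-group, and in~(c) we
choose it of odd prime order. Set $M=N^n$ and $A=J\cap M$. It suffices to find
$\tau\in\Omega:=\Irr(A,\beta)$ such that $J_\tau$ projects onto $X$, since then
$J_\tau/A\le(Y/N)\wr X$ is a smaller counterexample. We may assume $A\ne1$, so
$r\ne q$. Let $A_0\le A$ be the image of $Z(\hat A)$ and $\Lambda=\Irr(A_0)$.
Restriction identifies $\Omega$ with the set of linear characters of $Z(\hat A)$
over $\la$. So $\Lambda$ acts regularly on $\Omega$, compatibly with $J$. By
Glauberman's lemma, the fixed points on $\Omega$ of an $r'$-subgroup $U\le J$ form
a single $C_\Lambda(U)$-orbit.

Consider~(a), or (b) with $r=5$. Choose $x_1,x_2\in J$ of order $q$ whose images
are $q$-cycles with supports meeting in one point. These cycles generate $X$. By
the assumption on $Y$, $x_i$ centralises the factors of $M$ outside its support.
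So $[M,x_i]$ lies in the product of the factors in that support. It meets each
single factor trivially, being killed by $1+x_i+\cdots+x_i^{q-1}$. Thus
$[A_0,x_1]\cap[A_0,x_2]=1$, and dually $\Lambda=C_\Lambda(x_1)C_\Lambda(x_2)$.
Therefore $x_1$ and $x_2$ have a common fixed point on $\Omega$.

In~(b) with $r\ne5$, a Sylow $5$-subgroup of $J$ fixes some $\tau$. The image of
$J_\tau$ in $\fA_5$ has order divisible by $15$, so it is $\fA_5$.

In~(c) let $U$ be a Sylow $2$-subgroup of $B$. By the Frattini argument $N_J(U)$
projects onto $X$. Since $U$ is transitive on the factors of $M$, we have
$|C_\Lambda(U)|=|C_{A_0}(U)|\le r$. So $N_J(U)$ acts on the fixed points of $U$
through a solvable group. The last term of its derived series thus fixes some
$\tau$, and it projects onto the perfect group $X$.
\end{proof}

\begin{prop}   \label{prop:prim}
 The $\FF_pH$-module $V$ is primitive.
\end{prop}

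\begin{proof}
Otherwise $V=V_1\oplus\cdots\oplus V_n$, with $H$ inducing a primitive group
$X=H/B\ne1$ on the summands. Here $B$ is a $q'$-group. Every set of summands is the
support of a vector, so Theorem~\ref{thm:perm}(a) applies. As $Q$ is cyclic,
$X=\fA_{2q-1}$ with $n=2q-1$, or $q=3$ and $X$ is one of the two affine groups. In
particular $p\ge5$.

Let $H_1$ be the stabiliser of $V_1$, and $Y$ the group that it induces on $V_1$,
so $H\le Y\wr X$. An ordered partition with parts of sizes $1,q-1,q-1$,
respectively $1,2,5$, has an $X$-orbit of length divisible by $q$. If $Y$ had three
orbits on $V_1$, we could choose the components of a vector in these orbits
according to such a partition, contrary to Lemma~\ref{lem:setup}(c). So the
$p'$-group $Y$ is transitive on $V_1\setminus\{0\}$. By Hering's theorem (see
\cite[App.~1]{Li}), either $Y\le\GaL_1(|V_1|)$ is metacyclic, or $Y\le\GL_2(p)$ has
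a normal subgroup $\SL_2(3)$ or $\SL_2(5)$. In both cases the stabiliser $Y_w$ of a
vector $w\ne0$ is cyclic.

Let $q=3$. Then $H_1$ has no composition factor $\fA_5$, so $Y$ is solvable. This
excludes $X=\mathrm{A}\GaL_1(8)$, as $H$ is not solvable. If $X=\fA_5$, then
Lemma~\ref{lem:wreath}(b) applies to $H$, because $Y$ is metacyclic or an extension
of a cyclic group by a subgroup of $\fS_4$. If $X=\AGL_3(2)$, then
$H_1/B\cong\PSL_3(2)$, so $Y$ is a quotient of $B$. Being a $3'$-group it is
metacyclic, and Lemma~\ref{lem:wreath}(c) applies. Both contradict
Lemma~\ref{lem:setup}(c) for $v=0$.

Let $q\ge5$. The simple group $H_1/B\cong\fA_{2q-2}$ is not a quotient of $Y$, so
again $Y$ is a $q'$-group. Choose $x_1,x_2\in H$ of order $q$ whose images are
$q$-cycles with supports meeting in $\{1\}$. Then $x_i$ acts trivially on the
summands outside its support. So for $0\ne w\in V_1$ both elements fix
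$$v=w+\sum_{a=1}^{q-1}(wx_1^a+wx_2^a).$$
All components of $v$ are non-zero. Hence $H_v$ embeds in $Y_w\wr X$, and it
projects onto $X$. Now Lemma~\ref{lem:wreath}(a) contradicts
Lemma~\ref{lem:setup}(c).
\end{proof}

Thus every normal subgroup of $H$ acts homogeneously on $V$.

\subsection{Components}

\begin{prop}   \label{prop:comp}
 The group $H$ has no components.
\end{prop}

\begin{proof}
Let $L$ be a component. First assume that $q$ divides $|L|$. Then the conjugates of
$L$ generate $H$, and as $Q$ is cyclic, $H=L$. The perfect group $H$ acts trivially
on $\Irr(Z(H),\al)$, so $S=H/Z(H)$ carries a $q$-free class by
Lemma~\ref{lem:cliff}. If $x$ is conjugate to $e$ of its powers, it has at least
$e$ non-trivial eigenvalues on $V$, and \eqref{eq:cover} gives $p^e\le\nu(S)$. By
Theorem~\ref{thm:simple} the possibilities with cyclic $Q$ are as follows, where
the last row records that $p\nmid|S|$:
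{\small
$$\begin{array}{c|ccccccc}
 (S,q)&(\PSL_2(q),q)&(\fA_6,5)&(\fA_7,5)&(\fA_8,5)&(\fA_7,7)&(\PSL_3(4),7)
  &(M_{22},11)\\ \hline
 e&(q-1)/2&2&4&4&3&3&5\\
 \nu(S)&q+1&36&126&336&120&960&8064\\
 p\ge&5&7&11&11&11&11&13
\end{array}$$}
In each case $p^e>\nu(S)$. So $L$ is a $q'$-group.

Let $L_1,\ldots,L_k$ be its conjugates, and suppose $k>1$. We claim that some
unordered partition of $\{1,\ldots,k\}$ is preserved by no Sylow $q$-subgroup of
$H$. The partition from Theorem~\ref{thm:perm}(b) will do, unless $q=3$ and it has
three parts of equal size. In that case break one part into singletons if $k>3$,
and merge two parts if $k=3$.

Let $F$ be the centre of $\End_{L_1\cdots L_k}(V)$, a field normalised by $H$. Over
$F$ we have $V=W_1\otimes\cdots\otimes W_k\otimes U$, where $W_i$ is an absolutely
irreducible $FL_i$-module. Choose linearly independent $a_i,b_i\in W_i$ and
$0\ne u\in U$, and let
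$$v=\bigotimes_\Gamma\Big(\bigotimes_{i\in\Gamma}a_i+\bigotimes_{i\in\Gamma}b_i\Big)
  \otimes u,$$
where $\Gamma$ runs over the parts. For $I\subseteq\{1,\ldots,k\}$, the submodule
generated by $v$ over $F[\prod_{i\in I}L_i]$ is irreducible if and only if $v$ is a
pure tensor with respect to $\bigotimes_{i\in I}W_i$ and the remaining factors.
This happens exactly when $I$ is a union of parts. So $H_v$ preserves the
partition, contrary to Lemma~\ref{lem:setup}(c).

Hence $L\unlhd H$, and $x$ induces an automorphism of order $q$ on $T=L/Z(L)$. As
$\Out(T)$ is solvable, $H$ is not perfect, so $|H:K|=q$. By Lemma~\ref{lem:cliff},
$x$ fixes every character in $\Irr(K,\al)$. Take $\ell$ as in
Lemma~\ref{lem:coprime}, and $y$ of order $\ell$ in the quasi-simple group
$[\hat L,\hat L]$. The centre of this group has order prime to $\ell$, so $y$ is
not conjugate to $zy$ for $1\ne z\in Z_0$. Thus there is a class function on
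$\hat K$ with value $\la(z)$ on the conjugates of $zy$, for $z\in Z_0$, and value
$0$ elsewhere. It lies in the span of $\Irr(K,\al)$, so it is $x$-invariant.
Therefore $x$ stabilises the $K$-class of the image of $y$. This class has length
prime to $q$, so $x$ centralises one of its elements. But then $\ell$ divides
$|C_T(x)|$, a contradiction.
\end{proof}

\subsection{Normal subgroups of symplectic type}   \label{subsec:sympl}
We recall the standard structure of primitive linear groups (compare
\cite[\S1]{MW}). Let $N\le K$ be the Fitting subgroup of $H$ and $Z=Z(N)$. By
Proposition~\ref{prop:comp}, $C_H(N)=Z$. Abelian normal subgroups of $H$ are cyclic,
so they are centralised by $[H,H]\ge K$ and lie in $Z$. It follows that $N$ has
class at most~$2$, and that
$$N/Z=E_1/Z\times\cdots\times E_t/Z$$
with pairwise commuting $E_i\unlhd H$. Here $E_i/Z$ is a chief factor of order
$d_i^2$, with $d_i=r_i^{m_i}$ for a prime $r_i\ne q$ dividing $|Z|$, and
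commutation defines a non-degenerate symplectic form on it. The group $K$ acts
linearly over the field $F=\FF_p[Z]$, and $V=W_1\otimes\cdots\otimes W_t\otimes U$
with $W_i$ an absolutely irreducible $FE_i$-module of dimension $d_i$. The group of
automorphisms of $E_i$ which are trivial on $Z$ has order at most
\begin{equation}   \label{eq:aut}
 a_i:=d_i^2\,|\Sp_{2m_i}(r_i)|,\quad\text{where}\quad
 a_i<r_i^{2m_i^2+3m_i}\ \text{ and }\ a_i\le\max(5,r_i)^{2(d_i-1)}.
\end{equation}
As $H$ is not solvable, we may assume that the group $X$ induced by $H$ on
$\bar E:=E_1/Z$ is not solvable. We write $E,W,d,r,m$ for $E_1,W_1,d_1,r_1,m_1$.
Note that $|F|\ge2r+1$ if $r$ is odd.

\begin{lem}   \label{lem:small}
 Let $r=2$. If $m\le5$, then $3$ divides the order of every non-abelian composition
 factor of $X$, so $p\ge5$. If $m\le4$, then $H$ is perfect and $X$ is
 quasi-simple.
\end{lem}

\begin{proof}
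The non-abelian simple $3'$-groups are the Suzuki groups, and their orders do not
divide $|\Sp_{10}(2)|$. Now let $m\le4$, so that $|X|$ divides
$|\Sp_8(2)|=2^{16}\cdot3^5\cdot5^2\cdot7\cdot17$. Suppose that $X$ has a
non-abelian chief factor $T^k$ of order prime to $q$. Then $q\ge5$, and $k\le2$ by
the order of $X$. So $x$ normalises the simple factors and induces an automorphism
of order $q$ on one of them. This contradicts Lemma~\ref{lem:coprime}, as $|X|$ has
no prime divisor $\ell\equiv1\pmod q$. Hence $H$ is perfect, and if $X$ has a
component then it is quasi-simple.

The irreducible module $\bar E$ is primitive, since a system of imprimitivity would
have at most four members. The Fitting subgroup of $X$ has odd order. If it were
not central, the description above, applied to $X$, would give a chief factor of
order $d'^2$ with $d'$ odd. As $X$ is perfect, $d'\ge5$, and then
$\dim\bar E\ge2d'>8$. So the Fitting subgroup is central, and $X$ has a component.
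\end{proof}

In the next two statements we assume that $x$ centralises $Z$. Then $H$ is
$F$-linear and acts projectively on $W$. Let $f$ be the largest dimension of an
eigenspace of $x$ on $W$ over an algebraic closure of $F$, and let
$|[\bar E,x]|=r^{2j}$, so $j\ge1$.

\begin{lem}   \label{lem:eigen}
 We have $f\le r^{m-j}\lceil r^j/q\rceil\le d/2$. Moreover $f\le d/4$ if $r\le3$ and
 $q\ge5$, and $f\le3d/8$ if $r=2$, $q=3$ and $j\ge3$.
\end{lem}

\begin{proof}
Coset representatives for $Z$ in $E$ form a basis of $\End_F(W)$. They may be chosen
to be permuted by $x$, with $r^{2m-2j}$ fixed points. Scale the operator of $x$ on
$W$ to have order $q$. Its Brauer character then has absolute value $r^{m-j}$ on all
non-trivial powers. So each eigenvalue has multiplicity at most
$(d+(q-1)r^{m-j})/q$. The eigenspaces are modules for $C_E(x)$, so their dimensions
are multiples of $r^{m-j}$. This gives the first bound. The others follow, since
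$j\ge2$ when $r\le3$ and $q\ge5$.
\end{proof}

\begin{prop}   \label{prop:count}
 We have $\nu(H/C_H(E))<|F|^{d-f}$.
\end{prop}

\begin{proof}
Write $\nu=\nu(H/C_H(E))$. The group $H/C_H(E)$ is an extension of $\bar E$ by $X$,
so $\nu\le r^{2j}\nu(X)$. Here $\nu(X)$ is at most $|X|/q$, and at most the length
of the class of $x$ in $\Sp_{2m}(r)$. We use Lemma~\ref{lem:eigen} throughout.

\emph{Let $r$ be odd.} If $m=1$, then $r\ge5$ and $\nu\le r^3(r+1)$. This is less
than $11^3$ if $r=5$, when $d-f\ge3$, and less than $(2r+1)^4$ if $r\ge7$, when
$d-f\ge4$. If $(r,m)=(3,2)$, then $\nu\le81\cdot5184<7^7$ and $d-f\ge7$. Otherwise
$\nu<r^{2m^2+3m}$, which is less than $7^{3d/4}$ for $r=3$, and less than
$(2r+1)^{d/2}$ for $r\ge5$.

\emph{Let $r=2$ and $m\ge5$.} If $m\ge7$, then $2^{2m^2+3m}$ is less than both
$5^{d/2}$ and $3^{3d/4}$, which suffices. Let $m\in\{5,6\}$ and $q=3$, so $|F|\ge5$.
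The centraliser of $x$ in $\Sp_{2m}(2)$ is $\Sp_{2m-2j}(2)\times\GU_j(2)$. For
$m=5$ this gives $\nu<2\cdot10^{10}<5^{16}$ if $j\le2$, and
$\nu<2\cdot10^{13}<5^{20}$ if $j\ge3$. For $m=6$ it gives
$\nu<2\cdot10^{19}<5^{32}$.

Now let $q\ge5$. If $m=6$, then $\nu<2^{90}<5^{48}$, while for $p=3$ we have
$|X|\le|\Sp_{12}(2)|/3^8$ and $\nu<3\cdot10^{22}<3^{48}$. If $m=5$, then
$\nu<2^{63}<7^{24}$, and $p\ne3$ by Lemma~\ref{lem:small}. For $p=5$ the group $X$ is
proper in $\Sp_{10}(2)$, so has index at least $496$, and $\nu<2^{53}<5^{24}$.

\emph{Let $r=2$ and $m\le4$.} By Lemma~\ref{lem:small}, $p\ge5$ and $S=X/Z(X)$ is
simple, with $\nu(X)=\nu(S)$. We use the list of simple groups of order dividing
$|\Sp_8(2)|$, see \cite{Atl}. Those with cyclic Sylow $3$-subgroups are $\fA_5$ and
$\PSL_2(s)$ for $s=7,8,16,17$. Those of order prime to $5$ or to $7$ are these
together with $\fA_6$, $\PSU_3(3)$, $\PSU_4(2)$ and $\Sp_4(4)$.

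Let $m=4$. If $q=3$, then $\nu\le2^8\cdot136<5^8$. If $q\ge5$, then $d-f\ge12$ and
$\nu\le2^8|S|/5$. This is less than $11^{12}$, and for $p\in\{5,7\}$ it is at most
$2^8\,|\Sp_4(4)|/5<5^{12}$.

Let $m=3$. If $q=3$, then $\nu(S)\le28$, so $\nu\le448<5^4$ if $j\le2$, and
$\nu\le1792<5^5$ if $j=3$. If $q=5$, then $j=2$, $d-f\ge6$ and
$\nu\le16\,\nu(\Sp_6(2))=193536<11^6$. For $p=7$ we even have
$\nu\le16\,\nu(\PSU_4(2))=20736<7^6$.

The case $m=3$, $q=7$ does not occur. Indeed, here $C_{\bar E}(x)=1$. Let
$a\in E\setminus Z$ be an involution. Then $C_W(a)$ has dimension $4$, so contains
at least $156$ lines. For $0\ne w\in C_W(a)$ the stabiliser $E_w$ maps injectively
to a totally isotropic subspace of $\bar E$ containing the image of $a$. There are
$15$ such subspaces of order $8$, each with at most $4$ common eigenlines in
$C_W(a)$. So $|E_w|\in\{2,4\}$ for some $w$. Choose a pure tensor
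$v=w\otimes u\ne0$ in $V$. A conjugate of $x$ fixes $v$, so it normalises and hence
centralises $E_v=E_w$. This is a contradiction.

Finally let $m=2$, so that $X$ is $\fA_5$ or $\fA_6$ and $p\ge7$. If $4$ divides
$|Z|$, then $|F|\ge13$. We get $\nu\le160<13^2$ for $q=3$, and $\nu\le576<13^3$ for
$q=5$. Otherwise $X$ preserves a quadratic form on $\bar E$, so
$X=\Omega_4^-(2)\cong\fA_5$. For $q=3$ we then have $j=1$ and $\nu\le40<7^2$, and for
$q=5$ we have $\nu\le96<7^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Put $D=d_2\cdots d_t$, so $D\ge1+\sum_{i>1}(d_i-1)$. In each of two cases we find a
number $c$, with $c\ge\max(5,r_i)^2$ for all $i$, such that
$$\nu(H)<c\prod_{i>1}a_i\qquad\text{and}\qquad c^D\le|V:C_V(x)|.$$
By \eqref{eq:aut} this contradicts \eqref{eq:cover}.

If $x$ centralises $Z$, let $c=|F|^{d-f}$. It is large enough, because $d-f\ge2$ and
$|F|>r_i$, and because $d\ge64$ if $|F|=3$. The group $H/Z$ embeds in the product of
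the $H/C_H(E_i)$, and $\nu(H)=\nu(H/Z)$. A subgroup of order $q$ is determined by
its image in the first factor and the images of one generator in the others. So the
first inequality follows from Proposition~\ref{prop:count}. The second holds as
$\dim_FC_V(x)\le(f/d)\dim_FV$ and $\dim_FV\ge dD$.

Otherwise $x$ induces an automorphism of order $q$ of $F$, so $|F|\ge27$ and
$|C_V(x)|=|V|^{1/q}$. Let $c=|F|^{2d/3}$. As $d\ge4$, it is large enough, and the
second inequality is clear. Now $H$ is not perfect, so
$\nu(H)\le|K|<|F|\prod_{i\ge1}a_i$. It remains to see that $a_1\le|F|^{2d/3-1}$. If
$r=2$, then $m\ge5$ by Lemma~\ref{lem:small}, and \eqref{eq:aut} suffices. If $d=5$,
then $x$ centralises the elements of order $5$ in $Z$, so $|F|\ge11^3$, while
$a_1=3000$. For $d=7$ and $d=9$ we have $a_1=16464<27^3$ and $a_1=4199040<27^5$,
respectively. For odd $d\ge11$, \eqref{eq:aut} suffices again, since $|F|\ge27$ and
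$|F|>r$.
\end{proof}

\section{The Gluck--Wolf theorem for sets of primes}   \label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
By Clifford theory $|G:G_\theta|$ is a $\pi'$-number, and $G_\theta/N$ carries a
$\pi$-free class. Call a group \emph{exceptional} if $5,7\in\pi$ and it has a
subgroup of $\pi'$-index with a composition factor $\fA_7$. Changing notation, we
must show that if $(G,\al)$ is $\pi$-free and $G$ is not exceptional, then $G$ has an
abelian Hall $\pi$-subgroup. Let $G$ be a counterexample of minimal order. By
Theorem~\ref{thm:known}, $2\notin\pi$ and the Sylow subgroups for the primes in $\pi$
are abelian.

Let $1\ne M\unlhd G$ and $\tau\in\Irr(M,\al)$. As $G_\tau$ has $\pi'$-index,
$G_\tau/M$ is not exceptional. By Lemma~\ref{lem:cliff} and minimality, $G/M$ has an
abelian Hall $\pi$-subgroup. So $O_{\pi'}(G)=1$ by the Schur--Zassenhaus theorem.
Minimality also gives $O^{\pi'}(G)=G$.

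Suppose that $M_1\ne M_2$ are minimal normal subgroups, and let $U_i/M_i$ be an
abelian Hall $\pi$-subgroup of $G/M_i$. By Wielandt's theorem \cite{Wi} their images
in $G/M_1M_2$ are conjugate, so we may assume $U_1M_2=U_2M_1$. Then $U_1U_2$ is a
subgroup, and so $U_1\cap U_2$ has $\pi'$-index in $G$. It embeds in
$U_1/M_1\times U_2/M_2$, so it is an abelian Hall $\pi$-subgroup. Thus $G$ has a
unique minimal normal subgroup $M$. Let $p\in\pi$ divide $|M|$, and let $P$ be a
Sylow $p$-subgroup of $G$.

Assume that $M$ is abelian. A perfect group with abelian Sylow $p$-subgroups has
centre of order prime to $p$. So the layer of $G$ cannot contain $M$, and is
therefore trivial. Hence $F^*(G)=O_p(G)$, and $P\le C_G(O_p(G))\le O_p(G)$ is normal.
By Theorem~\ref{thm:normal}, all $\pi$-elements of $G$ centralise $P$. The preimage of
an abelian Hall $\pi$-subgroup of $G/P$ is then abelian, a contradiction.

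So $M=S_1\times\cdots\times S_k$ with $S_i\cong S$ non-abelian simple, and
$C_G(M)=1$. Each $(S_i,\al)$ is $\pi$-free by Lemma~\ref{lem:cliff}, and so occurs in
Theorem~\ref{thm:simple}. As $G$ is not exceptional, $p$ is the only prime in $\pi$
which divides $|S|$. Let $X$ be the permutation group induced by $G$ on the $S_i$. The
abelian group $P$ centralises $P\cap S_i\ne1$, so $X$ is a $p'$-group.

Suppose $k>1$. As $X=O^{\pi'}(X)$, some $q\in\pi\setminus\{p\}$ divides $|X|$. Applying
Theorem~\ref{thm:perm}(b) to $O^{q'}(X)$, we find an ordered partition
$(\Delta_1,\Delta_2,\Delta_3)$ whose $X$-orbit has length divisible by $q$. If
$(S,p)=(\fA_6,5)$, then $q\ge7$ and $X$ is a $5'$-group, so we may take
$\Delta_3=\emptyset$. The group $\hat M$ is the central product of the $\hat S_i$. By
Theorem~\ref{thm:simple} we can choose $\tau_i\in\Irr(S_i,\al)$ such that
$\tau_i(1)=\tau_j(1)$ exactly when $i$ and $j$ lie in the same part. The degree sets
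of the $(S_i,\al)$ agree, as these pairs are $G$-conjugate. The stabiliser of
$\tau_1\cdots\tau_k\in\Irr(M,\al)$ fixes each part, so it has index divisible by $q$.
This contradicts Lemma~\ref{lem:cliff}.

Hence $G$ is almost simple. As $P$ is not a Hall $\pi$-subgroup, some
$q\in\pi\setminus\{p\}$ divides $|G:S|$. We have $q\ge5$, because $q\nmid|S|$ and $3$
divides the order of every group in Theorem~\ref{thm:simple}. The groups in the table
there have no outer automorphism of order $q$. So $S=\PSL_2(s)$ with $s=p^f$, and
$\Irr(S,\al)$ is the set of faithful irreducible characters of $\SL_2(s)$. Take the one
of degree $s+1$ obtained by Harish-Chandra induction from a faithful character of the
split torus. Since $p^i\not\equiv\pm1\pmod{s-1}$ for $0<i<f$, its stabiliser in
$\Out(S)\cong C_2\times C_f$ is the group of diagonal automorphisms. Its $G$-orbit thus
has length divisible by $q$. This contradicts Lemma~\ref{lem:cliff} and completes the
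proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNOT}
{\sc C. Bessenrodt, G. Navarro, J. B. Olsson, P. H. Tiep}, On the Navarro--Willems
 conjecture for blocks of finite groups. J. Pure Appl. Algebra {\bf208} (2007),
 481--484.

\bibitem{CTbl}
{\sc T. Breuer}, \emph{The GAP Character Table Library}. GAP package.

\bibitem{Atl}
{\sc J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson},
 \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{GLPST}
{\sc M. Giudici, M. W. Liebeck, C. E. Praeger, J. Saxl, P. H. Tiep}, Arithmetic
 results on orbits of linear groups. Trans. Amer. Math. Soc. {\bf368} (2016),
 2415--2467.

\bibitem{GW}
{\sc D. Gluck, T. R. Wolf}, Brauer's height conjecture for $p$-solvable groups.
 Trans. Amer. Math. Soc. {\bf282} (1984), 137--152.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons, R. Solomon}, \emph{The Classification of the Finite
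 Simple Groups, Number 3}. Amer. Math. Soc., Providence, 1998.

\bibitem{Hi}
{\sc R. J. Higgs}, Projective characters of odd degree. Comm. Algebra {\bf26} (1998),
 3133--3140.

\bibitem{HH}
{\sc P. N. Hoffman, J. F. Humphreys}, \emph{Projective Representations of the
 Symmetric Groups}. Clarendon Press, Oxford, 1992.

\bibitem{Is}
{\sc I. M. Isaacs}, \emph{Character Theory of Finite Groups}. Academic Press, New
 York, 1976.

\bibitem{KM13}
{\sc R. Kessar, G. Malle}, Quasi-isolated blocks and Brauer's height zero conjecture.
 Ann. of Math. {\bf178} (2013), 321--384.

\bibitem{KM17}
{\sc R. Kessar, G. Malle}, Brauer's height zero conjecture for quasi-simple groups.
 J. Algebra {\bf475} (2017), 43--60.

\bibitem{Li}
{\sc M. W. Liebeck}, The affine permutation groups of rank three. Proc. London Math.
 Soc. {\bf54} (1987), 477--516.

\bibitem{LWWZ}
{\sc Y. Liu, L. Wang, W. Willems, J. Zhang}, Brauer's height zero conjecture for two
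 primes holds true. Math. Ann. {\bf388} (2024), 1677--1690.

\bibitem{Lu}
{\sc G. Lusztig}, On the representations of reductive groups with disconnected centre.
 Ast\'erisque {\bf168} (1988), 157--166.

\bibitem{MN}
{\sc G. Malle, G. Navarro}, Brauer's height zero conjecture for two primes. Math. Z.
 {\bf295} (2020), 1723--1732.

\bibitem{MNST}
{\sc G. Malle, G. Navarro, A. A. Schaeffer Fry, P. H. Tiep}, Brauer's height zero
 conjecture. Ann. of Math. {\bf200} (2024), 557--608.

\bibitem{MT}
{\sc G. Malle, D. Testerman}, \emph{Linear Algebraic Groups and Finite Groups of Lie
 Type}. Cambridge University Press, Cambridge, 2011.

\bibitem{MS}
{\sc O. Manz, R. Staszewski}, Some applications of a fundamental theorem by Gluck and
 Wolf in the character theory of finite groups. Math. Z. {\bf192} (1986), 383--389.

\bibitem{MW}
{\sc O. Manz, T. R. Wolf}, \emph{Representations of Solvable Groups}. Cambridge
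 University Press, Cambridge, 1993.

\bibitem{Mo}
{\sc A. Moret\'o}, An answer to a question of Isaacs on character degree graphs. Adv.
 Math. {\bf201} (2006), 90--101.

\bibitem{NS}
{\sc G. Navarro, B. Sp\"ath}, On Brauer's height zero conjecture. J. Eur. Math. Soc.
 {\bf16} (2014), 695--747.

\bibitem{NT}
{\sc G. Navarro, P. H. Tiep}, Characters of relative $p'$-degree over normal subgroups.
 Ann. of Math. {\bf178} (2013), 1135--1171.

\bibitem{Sch}
{\sc C. A. Schroeder}, Characters of relative degree not divisible by $4$ over normal
 subgroups. Preprint, arXiv:2612.28821.

\bibitem{Wi}
{\sc H. Wielandt}, Zum Satz von Sylow. Math. Z. {\bf60} (1954), 407--408.

\end{thebibliography}
\end{document}
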